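\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Maximal regularity at characteristic points]{On maximal regularity for parabolic equations in domains changing topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for a second-order parabolic equation in a region of space-time bounded by a smooth hypersurface. The time slices may appear, vanish, merge, split, or develop holes, and these events occur at characteristic points of the boundary. For each $m\ge1$ and $p\in(1,\infty)$ we determine all such regions in which the problem has maximal regularity in $W_p^{2m,m}$. The criterion is pointwise and involves the rank of the second fundamental form and a Gaussian eigenvalue of the osculating quadric. Characteristic points may be degenerate and need not be isolated. In particular, maximal $L_2$-regularity persists through all nondegenerate changes of topology in three or more space dimensions, and in the plane through all of them except the creation of a hole.
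\end{abstract}

\maketitle

\section{Introduction and Main Results}

We are concerned with diffusion in a moving region of $\R^n$, $n\ge1$, whose topology may change in the course of time. The region is the positivity set of a function $\Phi=\Phi(x,t)$ which equals $-1$ outside a compact subset of $\R^{n+1}$. Given $T>0$, we put
$$
Q:=\{\Phi>0,\ 0<t<T\}\,,\qquad \Sigma:=\{\Phi=0,\ 0\le t\le T\}
$$
and consider the equation
\begin{equation}\label{eq}
Lu:=\partial_tu-\sum_{i,j=1}^na_{ij}\partial_i\partial_ju+\sum_{i=1}^nb_i\partial_iu+cu=f\quad\text{in }Q
\end{equation}
with the boundary and initial conditions
\begin{equation}\label{bc}
u=0\quad\text{on }\Sigma\,,\qquad u=0\quad\text{at }t=0\,.
\end{equation}
The coefficients are real, smooth, and bounded together with their derivatives on $\R^{n+1}$, and $a=(a_{ij})$ is symmetric and uniformly positive definite. The symbols $\nabla$ and $\Delta$ act on $x$ only.

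Even if $\Sigma$ is smooth, the slices of $Q$ may degenerate on the \emph{characteristic set}
$$
\Sigma_0:=\{z\in\Sigma\,:\,\nabla\Phi(z)=0\}\,,
$$
where $\Sigma$ is tangent to a hyperplane $t=\mathrm{const}$. There the boundary moves with infinite speed, its spatial curvature may be unbounded, and the reduction to a cylinder breaks down. The basic question is for which $Q$ the solution nevertheless gains two space derivatives and one time derivative over $f$.

The study of characteristic points goes back to Petrovskii \cite{Pe35}. Kohn and Nirenberg \cite{KN67} and Kondrat'ev \cite{Ko66} obtained regularity results under quantitative conditions at such points. In \cite{Ko66} the solution is expanded near the vertex of a paraboloid, with exponents given by a spectral problem. Tangencies of higher order were considered by Feigin \cite{Fe70}, and sharp conditions for classical smoothness in one space dimension are due to Dong \cite{Do05}. Savar\'e \cite{Sa97} gave sufficient conditions for maximal $L_2$-regularity when the slices are uniformly regular. Closest to the present work is the $L_p$-theory of Alkhutov \cite{Al02}, see also \cite{AG09}. It provides necessary and sufficient conditions in weighted spaces for domains of paraboloid type with isolated characteristic points, and a criterion for solvability in $W_p^{2,1}$ when $Q$ is a ball. Recently Olshanskii and Reusken \cite{OR26} constructed weak solutions across an isolated nondegenerate change of topology for $n=2,3$, except when a planar hole or a three-dimensional void appears or disappears. Their finite element analysis \cite{OR25} takes smoothness of the solution as a hypothesis. As far as we know, no criterion for maximal regularity covers saddle points, Hessians of intermediate rank, or non-isolated characteristic points.

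We give a criterion for all smooth domains. Let $m\ge1$ be an integer and assume only that
\begin{equation}\label{H}
\Phi\in C^{2m}(\R^{n+1})\,,\qquad(\nabla\Phi,\partial_t\Phi)\ne0\ \text{ on }\Sigma\,,\qquad\Sigma_0\subset\{0<t<T\}\,.
\end{equation}
Up to a shift in time, this includes every bounded open subset of $\R^{n+1}$ of class $C^{2m}$. For a multi-index $\alpha=(\alpha',\alpha_{n+1})$ let $[\alpha]:=|\alpha'|+2\alpha_{n+1}$. Then $W_p^{2j,j}$ consists of the functions with $\partial^\alpha u\in L_p$ for $[\alpha]\le2j$. Let $E_p^j$ be the space of $u\in W_p^{2j,j}(Q)$ whose extension by zero to $t\le0$ lies in $W_p^{2j,j}(\{\Phi>0,\ t<T\})$, so that $E_p^0=L_p(Q)$, and let
$$
E_{p,\mathcal B}^m:=\{u\in E_p^m\,:\,u=0\text{ on }\Sigma\}\,.
$$
We call $(m,p)$ \emph{admissible} if $L:E_{p,\mathcal B}^m\to E_p^{m-1}$ is an isomorphism.

With a point $z\in\Sigma_0$ we associate
$$
A_z:=a(z)^{1/2}\,\nabla^2\Phi(z)\,a(z)^{1/2}\,,\qquad q_z(y,s):=\partial_t\Phi(z)\,s+\tfrac12A_zy\cdot y\,,
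$$
the slice $\omega_z:=\{y\in\R^n:q_z(y,-1)>0\}$ of the osculating quadric, and the numbers
\begin{equation}\label{lam}
k(z):=\operatorname{rank}A_z\,,\qquad\lambda(z):=\inf_{0\ne v\in C_c^\infty(\omega_z)}\frac{\int|\nabla v|^2e^{-|y|^2/4}\,\rd y}{\int v^2e^{-|y|^2/4}\,\rd y}\,.
\end{equation}
Here $\lambda(z)=\infty$ if $\omega_z$ is empty. Neither number depends on the choice of $\Phi$.

\begin{thm}[{\bf Maximal Regularity}]\label{TA}
Suppose \eqref{H} and let $p\in(1,\infty)$. Then $(m,p)$ is admissible if and only if
\begin{equation}\label{crit}
\lambda(z)+\frac{k(z)+2}{2p}>m
\end{equation}
for every $z\in\Sigma_0$. If \eqref{crit} fails at some point, then there is $f\in E_p^{m-1}$ for which \eqref{eq}-\eqref{bc} has no solution in $E_{p,\mathcal B}^m$.
\end{thm}

Thus the second-order jet of $\Sigma$ at each characteristic point decides the matter, also in the case of equality and however irregular the set $\Sigma_0$ is. For $(m,p)=(1,2)$ the criterion is explicit. Let $\zeta_*\approx1.351$ be the positive zero of Kummer's function ${}_1F_1(-1/4;1/2;\cdot)$.

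\begin{thm}[{\bf Maximal $L_2$-Regularity}]\label{TB}
Suppose \eqref{H} with $m=1$. Then $(1,2)$ is admissible if and only if each $z\in\Sigma_0$ with $\partial_t\Phi(z)<0$ has one of the following properties:
\begin{itemize}
\item[(i)] $k(z)\ge3$;
\item[(ii)] $k(z)=2$ and $A_z$ has a negative eigenvalue;
\item[(iii)] $k(z)=1$ and $2\zeta_*\operatorname{tr}A_z<\partial_t\Phi(z)$.
\end{itemize}
\end{thm}

Assume that all characteristic points are nondegenerate, that is, $k(z)=n$. Then $(1,2)$ is admissible whenever $n\ge3$. For $n=2$ the only obstruction is the creation of a hole ($\partial_t\Phi(z)<0$ and $A_z>0$), and in its presence $(1,p)$ is admissible exactly for $p<2$. Hence strong solutions exist for all the transitions classified in \cite{OR26}, including those excluded there. As a degenerate example, the neck $\Phi=x_1^4-\mu x_2^2-t$ of a planar domain pinches off without loss of maximal $L_2$-regularity for $\partial_t-\Delta$ precisely when $\mu>1/(4\zeta_*)$.

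The two ends of the range of $p$ have simple descriptions as well.

\begin{thm}\label{TC}
Suppose \eqref{H} with $m=1$.
\begin{itemize}
\item[(i)] The pair $(1,p)$ is admissible for some $p\in(1,\infty)$ if and only if there is no $z\in\Sigma_0$ with $\partial_t\Phi(z)<0$ and $A_z=0$. In that case it is admissible for all $p\in(1,3/2)$.
\item[(ii)] It is admissible for all $p\in(1,\infty)$ if and only if $L\Phi\ge0$ on $\Sigma_0$.
\end{itemize}
\end{thm}

The paper is organized as follows. Section~\ref{S2} contains the main estimate, Proposition~\ref{key}. Since $\Sigma$ is a graph over $x$ near $\Sigma_0$, we use the time derivative to carry information along vertical lines up to the boundary. We combine this with a blow-up argument in the manner of Simon \cite{Si97}, a Gaussian monotonicity formula of the kind used by Caffarelli \cite{Ca93}, and a weighted inequality of Fefferman-Phong type \cite{Fe83}. Theorem~\ref{TA} is proved in Section~\ref{S3}, and Theorems~\ref{TB} and~\ref{TC} are deduced from it in Section~\ref{S4}.

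\section{The Equation near a Characteristic Point}\label{S2}

From now on \eqref{H} holds and $p\in(1,\infty)$. Multiplying $u$ by an exponential in $t$, we may assume $c\ge0$. Functions on $Q$ are extended by zero outside $Q$. We write $D^{[j]}u:=(\partial^\alpha u)_{[\alpha]=j}$, and $\mathcal P_N$ is the span of the monomials $z^\alpha$ with $[\alpha]\le N$. Degrees and homogeneity of polynomials in $(x,t)$ refer to $[\alpha]$. Let $Z_r(z)$ be the open ball of radius $r$ for the metric $d(z,z'):=\max\{|x-x'|,|t-t'|^{1/2}\}$, let $Z_r:=Z_r(0)$, and put
$$
\av{g}_{z,r}:=\frac1{|Z_r|}\int_{Q\cap Z_r(z)}|g|\,.
$$

We fix $z_0=(x_0,t_0)\in\Sigma_0$. After a linear change of $x$ we have $a(z_0)=\mathrm{id}$, and $A_{z_0}$ is diagonal with its nonzero entries listed first. We drop the reference to $z_0$ in $q$, $\omega$, $k$, and $\lambda$. The scale on which $\Sigma$ looks noncharacteristic is
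$$
\rho:=\big(|\Phi|+|\nabla\Phi|^2\big)^{1/2}\,.
$$
Taylor's formula gives $\Lambda\ge1$ with
\begin{equation}\label{lip}
|\rho(z)-\rho(z')|\le\Lambda\,d(z,z')\,,\qquad z,z'\in\R^{n+1}\,.
\end{equation}
It also shows that $\Phi_{z,r}(y,s):=r^{-2}\Phi(x+ry,t+r^2s)$ satisfies
\begin{equation}\label{conv}
\Phi_{z,r}\longrightarrow q\ \text{ in }C^2_{\rm loc}(\R^{n+1})\quad\text{as }z\to z_0\,,\ r\to0\,,\ \rho(z)/r\to0\,.
\end{equation}

We use the classical theory at noncharacteristic points \cite[Chapter~IV]{LSU}, \cite{So65} in two forms. First, let $f\in E_p^{m-1}$, and let $u$ be a bounded solution to \eqref{eq} which attains the values \eqref{bc} continuously outside $\Sigma_0$. Then each point of $\overline Q\setminus\Sigma_0$ has a neighborhood $\mathcal O$, independent of $u$, in which $u$ is of class $W_p^{2m,m}$, also across $t=0$, and
\begin{equation}\label{nonchar}
\|u\|_{W_p^{2m,m}(Q\cap\mathcal O)}\le C\big(\|f\|_{E_p^{m-1}}+\|u\|_{L_1(Q)}\big)\,.
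\end{equation}
Second, let $\theta:=1/(4\Lambda)$, let $z$ be close to $z_0$, and let $r:=\theta\rho(z)>0$. If $v\in W_p^{2m,m}(Q\cap Z_{2r}(z))$ vanishes on $\Sigma$, then
\begin{equation}\label{local}
\sum_{[\alpha]\le2m}r^{[\alpha]}\av{|\partial^\alpha v|^p}_{z,r}^{1/p}\le C\Big(r^{2m}\av{|D^{[2m-2]}Lv|^p}_{z,2r}^{1/p}+r^2\av{Lv}_{z,2r}+\av{v}_{z,2r}\Big)\,.
\end{equation}
This is the local boundary estimate after rescaling, with the lower order norms reduced to $L_1$-norms by interpolation. The constant does not depend on $z$, because $\Phi_{z,r}$ is bounded in $C^{2m}(\overline{Z_2})$ and $|\Phi_{z,r}|+|\nabla\Phi_{z,r}|^2\ge1$ on $Z_2$ by \eqref{lip}.

We call $v\in L_1(Q)$ \emph{tame} if it is of class $W_p^{2m,m}$ near each point of $\overline Q\setminus\Sigma_0$, vanishes on $\Sigma\setminus\Sigma_0$, and satisfies
\begin{equation}\label{tame}
\int_{Q\cap\{\rho<\ve\}}|v|=o(\ve^2)\quad\text{as }\ve\to0\,.
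\end{equation}
The aim of this section is the following estimate.

\begin{prop}\label{key}
Suppose that \eqref{crit} holds at $z_0$. There are a neighborhood $\cU_0$ of $z_0$ and $C>0$ such that each tame function $u$ with $u=0$ at $t=0$ and $f:=Lu\in E_p^{m-1}$ satisfies
$$
\|u\|_{W_p^{2m,m}(Q\cap\cU_0)}\le C\|f\|_{E_p^{m-1}}\,.
$$
\end{prop}

The proof requires some preparation. We first check that Kato's inequality holds across $\Sigma_0$.

\begin{lem}\label{kato}
Each element of $E_{p,\mathcal B}^m$ is tame. If $v$ is tame and $Lv\in L_1(Q)$, then $L|v|\le|Lv|$ in $\mathcal D'(\R^n\times(0,T))$. If in addition $v=0$ at $t=0$, then
\begin{equation}\label{apriori}
\|v\|_{L_1(Q)}\le C\|Lv\|_{L_1(Q)}\,,\qquad|v(x,t)|\le\int_0^t\|Lv(\cdot,t')\|_\infty\,\rd t'\,.
\end{equation}
\end{lem}

\begin{proof}[{\bf Proof}]
Near $\Sigma_0$ we have $\partial_t\Phi\ne0$, so vertical lines meet $\{0<\Phi<\ve^2\}$ in intervals of length $O(\ve^2)$ ending on $\Sigma$. For $v\in E^m_{p,\mathcal B}$ the integral in \eqref{tame} is therefore at most $C\ve^2\int_{Q\cap\{\Phi<\ve^2\}}|\partial_tv|=o(\ve^2)$.

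Let first $v$ be a $C^2$-function vanishing on $\Sigma$. The extension by zero of $(v^2+\delta^2)^{1/2}-\delta$ is of class $C^{1,1}$. The chain rule, convexity, and the limit $\delta\to0$ give $L|v|\le|Lv|$. Flattening $\Sigma$, reflecting, and mollifying, we extend this inequality to tame $v$ away from $\Sigma_0$. By \eqref{lip}, mollification of the indicator function of $\{\rho>2\ve\}$ yields $\chi_\ve$ with values in $[0,1]$ such that $\chi_\ve=0$ on $\{\rho<\ve\}$, $\chi_\ve=1$ on $\{\rho>3\ve\}$, and $|\partial^\alpha\chi_\ve|\le C_\alpha\ve^{-[\alpha]}$. We multiply a nonnegative test function by $\chi_\ve$. The terms containing derivatives of $\chi_\ve$ tend to zero by \eqref{tame}, so the inequality holds across $\Sigma_0$.

Finally, let $g\ge0$ be smooth with compact support, and let $\psi\ge0$ be the bounded solution to the backward Cauchy problem $L^*\psi=g$, $\psi(\cdot,T)=0$. Testing with $\psi$ gives $\int|v|g\le\int|Lv|\psi$. The choice $g=1$ on $Q$ yields the first bound in \eqref{apriori}. The second follows since $c\ge0$ implies $\int\psi(x,t')\,\rd x\le\int_{t'}^T\!\int g\,\rd x\,\rd t$.
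\end{proof}

The eigenvalue $\lambda$ enters through a Liouville theorem. Note that $y\cdot\nabla q(y,-1)=2\partial_t\Phi(z_0)\ne0$ wherever $q(y,-1)=0$. Hence $\omega$ has a smooth boundary and $\overline\omega=\{q(\cdot,-1)\ge0\}$.

\begin{lem}\label{liou}
Let $\gamma<2\lambda$. Let $w$ be a nonnegative Radon measure on $\R^{n+1}$, supported in $\{q\ge0\}$, with $(\partial_s-\Delta)w\le0$ and $w(Z_r)\le Cr^{n+2+\gamma}$ for $r\ge1$. Then $w=0$.
\end{lem}

\begin{proof}[{\bf Proof}]
The mean value inequality, applied to mollifications of $w$, shows that $w$ is a function with $w\le Cr^\gamma$ on $Z_r$ for $r\ge1$. We may thus assume $\gamma\ge0$. By mollification and Caccioppoli's inequality, $\nabla w$ is locally square integrable, with polynomial growth, and
$$
(\partial_s-\Delta)w^2+2|\nabla w|^2\le0\,.
$$
Let $\Gamma(y,\tau)$ be the heat kernel and $e(\tau):=\int w(y,-\tau)^2\,\Gamma(y,\tau)\,\rd y$ for $\tau>0$. If $\lambda=\infty$, then $e=0$. Otherwise, for almost all $\tau$ the function $w(\sqrt\tau\,\cdot,-\tau)$ lies in the Gaussian Sobolev space and vanishes outside $\overline\omega$, so it is a limit in that space of elements of $C_c^\infty(\omega)$. Consequently
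$$
e'(\tau)\ge2\int|\nabla w(y,-\tau)|^2\,\Gamma(y,\tau)\,\rd y\ge\frac{2\lambda}\tau\,e(\tau)
$$
in the sense of distributions. Thus $\tau^{-2\lambda}e(\tau)$ is nondecreasing, while $e(\tau)\le C\tau^\gamma$ for $\tau\ge1$. It follows that $e=0$. So $w=0$ for $s<0$, and the maximum principle for the Cauchy problem gives $w=0$ everywhere.
\end{proof}

We now choose a small box $\cU=B_{\delta'}(x_0)\times(t_0-\delta,t_0+\delta)$, with closure in $\{0<t<T\}$, which has two properties. First, $|\partial_t\Phi|$ is bounded below on $\cU$, and $Q\cap\cU$ is one side of a graph $t=\varphi(x)$ over $B_{\delta'}(x_0)$. Second,
$$
(\partial_1\Phi,\dots,\partial_k\Phi,x_{k+1},\dots,x_n,\Phi)
$$
is a $C^1$-diffeomorphism on a neighborhood of $\overline\cU$. This is possible because its differential at $z_0$ is triangular and invertible. Changing variables, we find
\begin{equation}\label{vol}
\big|\cU\cap Z_r(z)\cap\{\rho<\ve\}\big|\le C\ve^{k+2}r^{n-k}\,,\qquad z\in\R^{n+1}\,,\quad r,\ve>0\,.
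\end{equation}
Since $|\Phi|\le\rho^2$, it follows from \eqref{lip} that there is $\ell\ge1$ with
\begin{equation}\label{graph}
|\varphi(x')-t|\le\ell r^2\quad\text{if }(x,t),(x',t)\in\cU\,,\ |x'-x|<r\,,\ \rho(x,t)\le r\,.
\end{equation}
We put $\kappa:=(\ell+1)^{1/2}$ and fix $R\in(0,1)$ with $Z_{2\kappa R}(z_0)\subset\cU$.

\begin{lem}\label{decay}
Let $\gamma<2\lambda$. There are a neighborhood $\cU_1\subset Z_R(z_0)\cap\{\rho<R\}$ of $z_0$ and $C>0$ with the following property. Let $z\in\cU_1$ with $\rho(z)>0$. Let $w,h\in L_1(Q)$ be nonnegative with $Lw\le h$ in $\mathcal D'(Z_R(z))$ and
$$
\av{w}_{z,R}\le M\,,\qquad\av{h}_{z,r}\le Mr^{\gamma-2}\quad\text{for }\rho(z)\le r\le R\,.
$$
Then $\av{w}_{z,\rho(z)}\le CM\rho(z)^\gamma$.
\end{lem}

\begin{proof}[{\bf Proof}]
Otherwise there are $z_j=(x_j,t_j)\to z_0$ and $w_j,h_j$ satisfying the assumptions with $M=1$ such that $\av{w_j}_{z_j,\rho_j}\ge j\rho_j^\gamma$, where $\rho_j:=\rho(z_j)\to0$. Choose $K_j\to\infty$ so slowly that $K_j\rho_j\to0$ and $jK_j^{-n-2-\gamma}\to\infty$. Then
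$$
N_j:=\max_{K_j\rho_j\le r\le R}r^{-\gamma}\av{w_j}_{z_j,r}\ge jK_j^{-n-2-\gamma}\longrightarrow\infty\,.
$$
Let $r_j$ attain the maximum. Since $\av{w_j}_{z_j,r}\le(R/r)^{n+2}$, we have $r_j\to0$, and clearly $\rho_j/r_j\to0$. The functions
$$
W_j(y,s):=N_j^{-1}r_j^{-\gamma}\,w_j(x_j+r_jy,t_j+r_j^2s)
$$
have mean $1$ on $Z_1$ and mean at most $r^\gamma$ on $Z_r$ for $1\le r\le R/r_j$. They satisfy $L_jW_j\le H_j$, where the coefficients of the rescaled operator $L_j$ converge smoothly to those of $\partial_s-\Delta$ and the mean of $H_j$ on $Z_r$ is at most $r^{\gamma-2}/N_j$. A subsequence converges weakly to a measure $W$ with $W(\overline{Z_1})\ge|Z_1|$. By \eqref{conv}, $W$ satisfies the assumptions of Lemma~\ref{liou}, a contradiction.
\end{proof}

Polynomial approximation on one side of a graph needs no regularity of the graph, because the highest time derivative controls a function on vertical lines. The first part of the next proof follows Dupont and Scott \cite{DS80}.

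\begin{lem}\label{poin}
Let $\nu\ge0$ and $j\ge1$ be integers. Let $\phi$ be continuous on the unit ball $B_1$ of $\R^\nu$ with $|\phi|\le\ell$, and let $Y$ be the set of $(y,s)$ with $y\in B_1$ and $\phi(y)<s<\ell+1$. If $g$ and $D^{[2j]}g$ are integrable on $Y$, then there is $\pi\in\mathcal P_{2j-1}$ with
$$
\int_{B_1}\ \sup_{s\,:\,(y,s)\in Y}|g-\pi|(y,s)\,\rd y\le C(\nu,j,\ell)\,\|D^{[2j]}g\|_{L_1(Y)}\,.
$$
The same is true for the region $-\ell-1<s<\phi(y)$.
\end{lem}

\begin{proof}[{\bf Proof}]
Put $\delta:=\|D^{[2j]}g\|_{L_1(Y)}$ and $Y':=B_1\times(\ell,\ell+1)$. On $Y'$ apply to $g$ the averaged Taylor projections of order $2j-1$ in $y$ and of order $j-1$ in $s$. They are bounded on $L_1$ and produce a polynomial $\pi_0$ in a fixed finite-dimensional space with $\|g-\pi_0\|_{L_1(Y')}\le C\delta$. Pairing with finitely many test functions shows that $\partial^\alpha\pi_0=O(\delta)$ for $[\alpha]=2j$. Each monomial of degree at least $2j$ is divisible by one of degree exactly $2j$. So the coefficients of these monomials in $\pi_0$ are $O(\delta)$, and discarding them gives $\pi\in\mathcal P_{2j-1}$ with $\|g-\pi\|_{L_1(Y')}\le C\delta$. For almost all $y$, Taylor's formula in $s$ bounds the supremum of $|g-\pi|(y,\cdot)$ by its integral over $(\ell,\ell+1)$ and the integral of $|\partial_s^j(g-\pi)|=|\partial_s^jg|$ over the whole segment. It remains to integrate in $y$.
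\end{proof}

Assume for the rest of this section that \eqref{crit} holds at $z_0$. We can then choose $\gamma\notin\mathbb Z$ with
\begin{equation}\label{gamma}
2m-\frac{k+2}p<\gamma<\min\{2\lambda,2m\}\,,\qquad\text{so that}\qquad\beta:=2m-\gamma\in\Big(0,\frac{k+2}p\Big)\,.
\end{equation}

\begin{lem}\label{maxi}
The function $\rho^{-\beta}$ belongs to $L_p(\cU)$. For $g\in L_p(Q)$ vanishing outside $\cU$, the function
$$
\mathcal Mg(z):=\sup_{r\ge\rho(z)}\Big(\frac r{\rho(z)}\Big)^\beta\av{g}_{z,r}
$$
satisfies $\|\mathcal Mg\|_{L_p(\cU)}\le C\|g\|_{L_p(Q)}$.
\end{lem}

\begin{proof}[{\bf Proof}]
The first claim follows from \eqref{vol} and $\beta p<k+2$. Next, $\mathcal Mg\le C\sum_{j\ge0}2^{j\beta}g_j$ with $g_j(z):=\av{g}_{z,2^j\rho(z)}$. By \eqref{vol}, $\int_{\cU\cap Z_r(z)}r/\rho\le Cr^{n+2}$, so H\"older's inequality gives $\av{g}_{z,r}^p\le C\av{|g|^p(\rho/r)^{p-1}}_{z,r}$. Hence
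$$
\|g_j\|_{L_p(\cU)}^p\le C\int|g(z')|^p\rho(z')^{p-1}\int_{\{z\in\cU\,:\,d(z,z')<2^j\rho(z)\}}\big(2^j\rho(z)\big)^{-n-1-p}\,\rd z\,\rd z'\,.
$$
We split the inner integral into the dyadic regions $\ve/2\le\rho(z)<\ve$. By \eqref{lip}, only those with $(1+\Lambda)2^j\ve\ge\rho(z')$ contribute. By \eqref{vol}, each contributes at most
$$
C(2^j\ve)^{-n-1-p}\,\ve^{k+2}(2^j\ve)^{n-k}=C\,2^{-j(k+2)}(2^j\ve)^{1-p}\,.
$$
Summation gives $\|g_j\|_{L_p(\cU)}\le C\,2^{-j(k+2)/p}\|g\|_{L_p(Q)}$, and \eqref{gamma} completes the proof.
\end{proof}

Given $f\in E_p^{m-1}$, let $g:=|D^{[2m-2]}f|\,\mathbf 1_\cU$ and
\begin{equation}\label{M}
M(z):=\|f\|_{L_1(Q)}+\rho(z)^\beta\mathcal Mg(z)\,.
\end{equation}
The last lemma removes from the solution those terms which decay more slowly than $r^\gamma$.

\begin{lem}\label{poly}
After shrinking $\cU_1$, independently of $f$, the following holds. For each $z\in\cU_1$ with $\rho(z)>0$ there is $P\in\mathcal P_{2m}$ with coefficients bounded by $CM(z)$ such that
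\begin{equation}\label{rem}
\av{f-L(\Phi P)}_{z,r}\le CM(z)\,r^{\gamma-2}\,,\qquad\rho(z)\le r\le R\,.
\end{equation}
\end{lem}

\begin{proof}[{\bf Proof}]
Write $M=M(z)$, so that $\av{g}_{z,r}\le Mr^{\gamma-2m}$ for $r\ge\rho(z)$. If $m=1$, we take $P=0$. Let $m\ge2$, and expand all polynomials about $z=(x,t)$.

Let $r_i:=2^{-i}R$ for $0\le i\le I$, where $\rho(z)\le r_I<2\rho(z)$, and let
$$
Y_i:=Q\cap\big(B_{r_i}(x)\times(t-\kappa^2r_i^2,t+\kappa^2r_i^2)\big)\,.
$$
These sets decrease with $i$, and $Q\cap Z_{r_i}(z)\subset Y_i\subset Z_{\kappa r_i}(z)$. By \eqref{graph}, $Y_i$ is a rescaled region of the type in Lemma~\ref{poin}. We thus obtain $\pi_i\in\mathcal P_{2m-3}$ with
$$
r_i^{-n-2}\int_{Y_i}|f-\pi_i|\le Cr_i^{2m-2}\av{g}_{z,\kappa r_i}\le CMr_i^{\gamma-2}\,.
$$
Since $Y_i$ contains a box of parabolic size $r_i$, the coefficients of these polynomials satisfy
$$
|\pi_{0,\alpha}|\le CM\,,\qquad|\pi_{i,\alpha}-\pi_{i-1,\alpha}|\le CMr_i^{\gamma-2-[\alpha]}\,.
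$$
We sum the geometric series, recalling that $\gamma\notin\mathbb Z$. This bounds $|\pi_{i,\alpha}|$ if $[\alpha]>\gamma-2$, and $|\pi_{i,\alpha}-\pi_{I,\alpha}|$ if $[\alpha]<\gamma-2$, by $CMr_i^{\gamma-2-[\alpha]}$. The sum $\pi$ of the terms of $\pi_I$ of degree less than $\gamma-2$ therefore has coefficients bounded by $CM$, and
\begin{equation}\label{fpi}
\av{f-\pi}_{z,r}\le CMr^{\gamma-2}\,,\qquad\rho(z)\le r\le R\,.
\end{equation}
If $\gamma<2$, then $\pi=0$ and we take $P=0$.

Let $\gamma>2$ and $N:=\lfloor\gamma-2\rfloor\le2m-3$. For $P\in\mathcal P_N$, let $\mathcal T_zP\in\mathcal P_N$ be the Taylor polynomial of degree $N$ at $z$ of the $C^{2m-2}$-function $L(\Phi P)$. In the basis of monomials centered at $z$, the matrix of $\mathcal T_z$ depends continuously on $z$. If $P$ is homogeneous about $z_0$ of degree $j\le N$, then $\mathcal T_{z_0}P$ is the sum of $(\partial_s-\Delta)(qP)$, which is homogeneous of degree $j$, and terms of higher degree. Suppose that $(\partial_s-\Delta)(qP)=0$. Then $|qP|\mathbf 1_{\{q>0\}}$ is subcaloric and homogeneous of degree $j+2<2\lambda$, so $P=0$ by Lemma~\ref{liou}. Thus $\mathcal T_{z_0}$ is block triangular with invertible diagonal blocks, and $\mathcal T_z^{-1}$ is bounded for $z$ near $z_0$. For $P:=\mathcal T_z^{-1}\pi$ we get $|L(\Phi P)-\pi|\le CMr^{N+1}$ on $Z_r(z)$. Since $N+1>\gamma-2$, the bound \eqref{rem} follows from \eqref{fpi}.
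\end{proof}

We can now prove the main estimate.

\begin{proof}[{\bf Proof of Proposition~\ref{key}}]
Let $z\in\cU_1$ with $\rho(z)>0$, and take $P$ from Lemma~\ref{poly}. The function $v:=u-\Phi P$ is tame, and $\av{v}_{z,R}\le CM(z)$ by \eqref{apriori}. In view of Lemma~\ref{kato} and \eqref{rem}, we may apply Lemma~\ref{decay} to $w=|v|$ and $h=|Lv|$. This yields
$$
\av{v}_{z,\rho(z)}\le CM(z)\rho(z)^\gamma\,.
$$
We insert this bound and \eqref{rem} into \eqref{local}. As the $C^{2m}$-norm of $\Phi P$ on $\cU$ is at most $CM(z)$, we obtain
\begin{equation}\label{point}
\sum_{[\alpha]\le2m}\av{|\partial^\alpha u|^p}_{z,\theta\rho(z)}\le C\av{g^p}_{z,2\theta\rho(z)}+C\big(\rho(z)^{-\beta}M(z)\big)^p\,.
\end{equation}
Now integrate over $z\in\cU_1$. By \eqref{M} and Lemma~\ref{maxi}, the last term contributes at most $C\|f\|_{E_p^{m-1}}^p$. By \eqref{lip}, $\rho(z)$ and $\rho(z')$ are comparable when $d(z,z')<2\theta\rho(z)$, and $d(z,z')<\theta\rho(z')/2$ implies $d(z,z')<\theta\rho(z)$. Hence, by Fubini's theorem, the first term on the right contributes at most $C\|g\|_{L_p(Q)}^p$, while the integral of the left-hand side controls $\|u\|^p_{W_p^{2m,m}(Q\cap\cU_0)}$ for a smaller neighborhood $\cU_0$ of $z_0$.
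\end{proof}

\section{Proof of Theorem~\ref{TA}}\label{S3}

By \eqref{apriori}, $L$ is injective on $E_{p,\mathcal B}^m$. So $(m,p)$ is admissible if and only if $L$ is onto.

\subsection*{Sufficiency}
Assume that \eqref{crit} holds on $\Sigma_0$. If $k(z)=0$ and $\partial_t\Phi(z)<0$, then $\lambda(z)=0$ and \eqref{crit} fails. Hence $\partial_t\Phi>0$ on the compact set $\Sigma_{00}:=\{z\in\Sigma_0:k(z)=0\}$.

Let $f$ be smooth on $\R^{n+1}$ and zero for $t\le0$. We construct a tame solution by elliptic regularization. Since $Q$ satisfies an exterior sphere condition, \cite[Theorem~6.13]{GT} provides for $\delta>0$ a solution $u_\delta\in C(\overline Q)\cap C^2(Q)$ to
$$
Lu_\delta-\delta\,\partial_t^2u_\delta=f\ \text{ in }Q\,,\qquad u_\delta=0\ \text{ on }\partial Q\,.
$$
The maximum principle gives $|u_\delta|\le t\|f\|_{L_\infty(Q)}$. Let $z_1\in(\Sigma\setminus\Sigma_0)\cup\Sigma_{00}$ and $\psi:=1-e^{-K\Phi}$. In $Q$,
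$$
(L-\delta\partial_t^2)\psi\ge Ke^{-K\Phi}\big((L-c)\Phi-\delta\,\partial_t^2\Phi+K\,a\nabla\Phi\cdot\nabla\Phi\big)\,.
$$
Either $\nabla\Phi(z_1)\ne0$ or $(L-c)\Phi(z_1)=\partial_t\Phi(z_1)>0$. For a large fixed $K$ and all small $\delta$, the right-hand side is therefore bounded below by a positive constant near $z_1$. For small $\eta>0$, a large multiple of $\psi+\eta|z-z_1|^2$ is then a local barrier for $\pm u_\delta$ at $z_1$, uniformly in $\delta$. A weak-$*$ limit point $u$ of $(u_\delta)$ is thus a bounded solution to \eqref{eq}. It is smooth in $Q$ and tends to zero at $t=0$ and at each such point $z_1$. In particular, \eqref{nonchar} applies to $u$.

To check \eqref{tame}, let $\eta>0$ and choose an open neighborhood $\mathcal O$ of $\Sigma_{00}$ in which $|u|\le\eta$. By \eqref{vol} and compactness, the set $Q\cap\{\rho<\ve\}$ has measure at most $C\ve^2$, and its part outside $\mathcal O$ has measure at most $C_\eta\ve^3$. So the integral in \eqref{tame} is at most $C\eta\ve^2+C_\eta'\ve^3$, and $u$ is tame.

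Proposition~\ref{key}, \eqref{nonchar}, \eqref{apriori}, and a finite covering of $\overline Q$ now give
\begin{equation}\label{glob}
\|u\|_{E_p^m}\le C\|f\|_{E_p^{m-1}}\,.
\end{equation}
Near a point with $k(z)\ge1$, the set $\Sigma_0$ lies in a $C^1$-hypersurface of $\Sigma$. Hence $\Sigma_0\setminus\Sigma_{00}$ has surface measure zero, and $u\in E_{p,\mathcal B}^m$. The functions $f$ considered here are dense in $E_p^{m-1}$ by the usual argument of localization, translation, and mollification, since $Q$ is a Lipschitz set and $\Sigma$ is noncharacteristic at $t=0$. By \eqref{glob}, $L$ is onto.

\subsection*{Necessity}
Assume that $(m,p)$ is admissible, and let $z_0\in\Sigma_0$ with $\lambda<\infty$. We use the normalization of Section~\ref{S2}, move $z_0$ to the origin, and have to show that
\begin{equation}\label{goal}
2\lambda>\sigma:=2m-\frac{k+2}p\,.
\end{equation}
The polynomial $q$ depends only on $y_1,\dots,y_k,s$. For $\nu\in\{k,n\}$ let $G_\nu:=\{q>0\}\subset\R^{\nu+1}$. This is one side of the graph $s=\phi(y)$ of a quadratic form. Integration over $\R^0$ means evaluation. We first transfer solvability from $Q$ to $G_k$.

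\begin{lem}\label{model}
Let $\nu\in\{k,n\}$ and $F\in C_c^\infty(\R^\nu\times(-3,3))$. There is a function $U$ on $\R^{\nu+1}$, vanishing outside $G_\nu$, such that
\begin{itemize}
\item[(a)] $|U|\le C(s+3)_+$;
\item[(b)] $D^{[2m]}U\in L_p(G_\nu)$ and $\partial_sU\in L_{p,\rm loc}(\R^{\nu+1})$;
\item[(c)] for all $\chi\in C_c^\infty(\R^\nu\times(-\infty,0))$,
$$
\int_{G_\nu}U\,(-\partial_s-\Delta)(q\chi)=\int_{G_\nu}Fq\chi\,.
$$
\end{itemize}
\end{lem}

\begin{proof}[{\bf Proof}]
Let first $\nu=n$. For small $r$, let $u_r\in E_{p,\mathcal B}^m$ solve $Lu_r=r^{-2}F(x/r,t/r^2)$, and put $U_r(y,s):=u_r(ry,r^2s)$. Admissibility and \eqref{apriori} imply
\begin{equation}\label{mb}
|U_r|\le\|F\|_\infty(s+3)_+\,,\qquad\limsup_{r\to0}\|D^{[2m]}U_r\|_p\le C\|D^{[2m-2]}F\|_p\,,
\end{equation}
where the norm on the left is taken over the rescaled domain. Interpolating between $U_r$ and $\partial_s^mU_r$ on vertical lines and using the boundary condition, we see that $\partial_sU_r$ is bounded in $L_{p,\rm loc}(\R^{n+1})$. Let $U$ be a local weak-$*$ limit point of $(U_r)$. By \eqref{conv}, it vanishes outside $G_n$ and inherits \eqref{mb}, so that (a) and (b) hold. To obtain (c), we apply Green's formula to $U_r$ and $\Phi_{0,r}\chi$, which both vanish on the boundary, and pass to the limit by \eqref{conv}.

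Now let $\nu=k<n$ and write $y=(y',y'')\in\R^k\times\R^{n-k}$. Fix $\eta\in C_c^\infty(\R^{n-k})$ with $\int\eta^2=1$. Let $U^\ve$ be the function just constructed for $F(y',s)\eta(\ve y'')$, and put
$$
\bar U^\ve(y',s):=\ve^{n-k}\int U^\ve(y',y'',s)\,\eta(\ve y'')\,\rd y''\,.
$$
These functions satisfy (a) uniformly in $\ve\in(0,1)$. H\"older's inequality and \eqref{mb} give
$$
\|D^{[2m]}\bar U^\ve\|_{L_p(G_k)}\le C\ve^{(n-k)/p}\|D^{[2m]}U^\ve\|_{L_p(G_n)}\le C\,.
$$
As before, $\partial_s\bar U^\ve$ is then bounded in $L_{p,\rm loc}(\R^{k+1})$. The test function $\chi(y',s)\eta(\ve y'')$ shows that $\bar U^\ve$ satisfies (c) up to an error $O(\ve^2)$. Any local weak-$*$ limit point as $\ve\to0$ has the required properties.
\end{proof}

From now on we work in $\R^{k+1}$, and $\omega\subset\R^k$ is the slice of $G:=G_k$ at $s=-1$. Removing the other variables does not change $\lambda$. The Gaussian Sobolev space embeds compactly into the Gaussian $L_2$-space, so there is a nonnegative minimizer $v\ne0$ for $\lambda$. It is smooth on $\overline\omega$, vanishes on $\partial\omega$, and solves
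\begin{equation}\label{ou}
-\Delta v+\tfrac12\,y\cdot\nabla v=\lambda v\quad\text{in }\omega\,.
\end{equation}
Let $V:=v\,e^{-|y|^2/4}$, extended by zero, and $K(y,\tau):=\tau^{-k/2-\lambda}V(y/\sqrt\tau)$. Then $V$ and $\nabla V$ are integrable, and $\partial_\tau K=\Delta K$ in $\{y/\sqrt\tau\in\omega\}$. Thus $K$ is subcaloric for $\tau>0$. The mean value inequality and $\int V^2e^{|y|^2/4}<\infty$ yield $c_0>0$ with
\begin{equation}\label{gauss}
V(y)\le Ce^{-c_0|y|^2}\,.
\end{equation}

Let $F$ be even in $y$, and let $U$ be given by Lemma~\ref{model}. Passing to its even part, we may assume that $U$ is even in $y$. Put
$$
I(\tau):=\int U(\sqrt\tau\,y,-\tau)V(y)\,\rd y\,,\qquad J(\tau):=\int F(\sqrt\tau\,y,-\tau)V(y)\,\rd y\,.
$$
On $\overline G\cap\{s<0\}$ the function $K(y,-s)$ is a smooth multiple of $q$. We use it in (c), multiplied by a test function of $s$ and by a spatial cutoff, which is then removed. This gives $(\tau^{-\lambda}I)'=-\tau^{-\lambda}J$. By (a),
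\begin{equation}\label{ode}
I(\tau)=\tau^\lambda\int_\tau^3\xi^{-\lambda}J(\xi)\,\rd\xi\,,\qquad0<\tau<3\,.
\end{equation}

We next eliminate the polynomial part of $U$. Define $SU(y,s):=U(2y,4s)$ and $SI(\tau):=I(4\tau)$, and let
$$
\mathcal D:=\prod_{j=1}^{m-1}(S-4^j)\,,
$$
which is the identity if $m=1$. We claim that
\begin{equation}\label{small}
r^{-2}\int_{r^2}^{2r^2}|\mathcal DI(\tau)|\,\rd\tau=o(r^\sigma)\quad\text{as }r\to0\,.
\end{equation}
Apply Lemma~\ref{poin} with $j=m$ to $U^r(y,s):=U(ry,r^2s)$ and the graph of $\phi$. By scaling and H\"older's inequality, the error is at most $Cr^\sigma e(r)$, where
$$
e(r):=\|D^{[2m]}U\|_{L_p(G\cap Z_{Cr})}
$$
is bounded and tends to zero with $r$. We may take the approximating polynomial $\pi\in\mathcal P_{2m-1}$ even in $y$. By (b), $U^r$ tends to zero at the graph along almost every vertical line. Hence the polynomial $y\mapsto\pi(y,\phi(y))$ has $L_1(B_1)$-norm at most $Cr^\sigma e(r)$, and its constant term $\pi(0)$ obeys the same bound. The homogeneous parts of $\pi-\pi(0)$ have degrees $2,4,\dots,2m-2$, so $\mathcal D$ annihilates this polynomial. As $G$ is invariant under $S$, we conclude that
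$$
r^{-k-2}\int_{Z_r}|\mathcal DU|\le Cr^\sigma e(2^mr)\,,\qquad r>0\,.
$$
Now $\mathcal DI(\tau)=\int(\mathcal DU)(\sqrt\tau\,y,-\tau)V(y)\,\rd y$. By \eqref{gauss} and a dyadic decomposition in $y$, the left-hand side of \eqref{small} is at most
$$
Cr^\sigma\sum_{i\ge1}e^{-c_14^i}\,2^{i(k+2+\sigma)}\,e(2^{i+m}r)
$$
for some $c_1>0$. Dominated convergence proves \eqref{small}.

It remains to choose $F(y,s)=\mu(-s)\chi(y)$. Here $\mu\in C_c^\infty(-3,3)$, and $\chi\in C_c^\infty(\R^k)$ is even, nonnegative, and equal to $1$ on a large ball about the origin. If $\lambda\notin\{1,\dots,m-1\}$, we take $\mu\ge0$ nonzero and supported in $(1,2)$. Then \eqref{ode} gives $I(\tau)=c_2\tau^\lambda$ on $(0,1)$ with $c_2>0$. If $\lambda\in\{1,\dots,m-1\}$, we take $\mu(\tau)=\tau^{\lambda-1}$ on $[0,1]$. Then $J(\tau)=\tau^{\lambda-1}(c_3+O(\tau))$ with $c_3=\int V>0$, and
$$
I(\tau)=\tau^\lambda\big(-c_3\log\tau+c_4+O(\tau)\big)\,.
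$$
Since $S\tau^\lambda=4^\lambda\tau^\lambda$ and $(S-4^\lambda)(\tau^\lambda\log\tau)=4^\lambda(\log4)\,\tau^\lambda$, we find in both cases
$$
\mathcal DI(\tau)=c_5\tau^\lambda+o(\tau^\lambda)\quad\text{with }c_5\ne0\,.
$$
Together with \eqref{small} this gives $r^{2\lambda}=o(r^\sigma)$, which is \eqref{goal}. Theorem~\ref{TA} is proved.

\section{Proof of Theorems~\ref{TB} and~\ref{TC}}\label{S4}

Let $z\in\Sigma_0$. A minimizer in \eqref{lam} with $\lambda(z)=0$ is constant. Since $\omega_z$ has a smooth boundary, $\lambda(z)=0$ holds if and only if $\omega_z=\R^n$, that is, if and only if $\partial_t\Phi(z)<0$ and $A_z\ge0$.

\begin{proof}[{\bf Proof of Theorem~\ref{TB}}]
For $(m,p)=(1,2)$, condition \eqref{crit} reads $\lambda(z)>(2-k(z))/4$. It always holds if $k(z)\ge3$. For $k(z)=2$ it holds unless $\partial_t\Phi(z)<0$ and $A_z\ge0$. For $k(z)=0$ we have $\lambda(z)=\infty$ if $\partial_t\Phi(z)>0$, and $\lambda(z)=0$ otherwise.

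Let $k(z)=1$ and $h:=\operatorname{tr}A_z$, so that the eigenvalue problem is one-dimensional. If $\partial_t\Phi(z)>0$, then $\omega_z\subset\{y_1\ne0\}$. The function $y_1$ solves \eqref{ou} with eigenvalue $1/2$ and is positive on a half-line, whence $\lambda(z)\ge1/2$. If $\partial_t\Phi(z)<0<h$, then $\lambda(z)=0$. If $\partial_t\Phi(z)$ and $h$ are both negative, then $\omega_z=\{y_1^2<2\partial_t\Phi(z)/h\}$. The even solutions to \eqref{ou} are the multiples of ${}_1F_1(-\lambda;1/2;y_1^2/4)$, and the eigenvalue decreases strictly with the length of the interval. Thus $\lambda(z)>1/4$ if and only if $2\partial_t\Phi(z)/h<4\zeta_*$, which is (iii).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{TC}}]
Let $m=1$. If $k(z)\ge1$, then \eqref{crit} holds for all $p<3/2$. If $k(z)=0$, then it holds for every $p$ when $\partial_t\Phi(z)>0$ and for no $p$ when $\partial_t\Phi(z)<0$. This proves (i).

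Next, \eqref{crit} holds for all $p$ if and only if $\lambda(z)\ge1$. Note that $L\Phi(z)=\partial_t\Phi(z)-\operatorname{tr}A_z$. If $\omega_z$ is empty, then $\partial_t\Phi(z)>0$ and $A_z\le0$, so that $L\Phi(z)>0$ and $\lambda(z)=\infty$. Otherwise $\psi:=q_z(\cdot,-1)$ is positive in $\omega_z$, vanishes on its boundary, and satisfies
$$
-\Delta\psi+\tfrac12\,y\cdot\nabla\psi=\psi+L\Phi(z)\,.
$$
Pairing this identity with a nonnegative minimizer $v$ gives
$$
(\lambda(z)-1)\int_{\omega_z}\psi\,v\,e^{-|y|^2/4}\,\rd y=L\Phi(z)\int_{\omega_z}v\,e^{-|y|^2/4}\,\rd y\,.
$$
Hence $\lambda(z)-1$ and $L\Phi(z)$ have the same sign, and (ii) follows.
\end{proof}

\end{document}
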